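\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathtt{B}}
\newcommand{\W}{\mathtt{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\ot}{\otimes}
\newcommand{\plan}[1]{\par\smallskip\noindent\hangindent=5mm\hangafter=1\emph{#1}}

\title{THE MINIMAL MODEL FOR A HOMOMORPHISM\\ FROM ONE HOMOTOPY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite[Theorem~7]{hda}, Markl described the minimal model of the colored operad for a homomorphism of $\A$-algebras in terms of the minimal model of $\A$. His argument uses two nested spectral sequences and three inductions.

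We give a short, self-contained proof of this theorem in its full generality. It rests on one operator $\sigma$, which replaces a pair of vertices of a tree by a single vertex. The commutator of $\sigma$ with the differential is triangular, and inverting it gives a contracting homotopy. The same homotopy constructs the differential and shows that the result is a model. It also singles out a canonical differential, given by a finite recursive formula.

\medskip\noindent
\textsf{Subject Classification:} 18M70, 55U15, 55U35\\
\textsf{Keywords:} colored operad, minimal model, strongly homotopy homomorphism
\end{abstract}

\section*{Plan of the paper}

\plan{Section~\ref{s1}: Notation and terminology.}
We fix conventions and compute the components of the colored operad $\A_{\B\to\W}$ for a homomorphism.

\plan{Section~\ref{s2}: The model for a homomorphism.}
Markl's result is stated as Theorem~\ref{main}. The homotopy is constructed in Proposition~\ref{key}, and the theorem is then deduced from it.

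\plan{Section~\ref{s3}: Some consequences}
of the proof are recorded: a formula for the differential (Corollary~\ref{formula}) and a version for non-$\Sigma$ operads over a ring. The proof of Theorem~\ref{main} does not depend on this section.

\plan{Section~\ref{s4}: Final remarks.}
We compare the argument with earlier ones and name the sources of its ingredients.

\section{Notation and terminology}\label{s1}

The ground field $\mathbf{k}$ has characteristic zero. Operads are symmetric, unital and $\mathbb{Z}$-graded, with no operations of arity $0$. Differentials have degree $-1$, and the Koszul sign rule applies. No finiteness conditions are imposed. We abbreviate quasi-isomorphism to \emph{quism}.

The free operad $\F(E)$ on a collection $E$ is spanned by trees whose vertices are decorated by $E$. The composition product of collections is denoted by $\circ$, and $E({<}n):=\bigoplus_{k<n}E(k)$. Colored operads have two colors, $\B$ and $\W$. The \emph{component} $\mathcal{P}(c;c_1,\dots,c_n)$ of such an operad consists of the operations with output color $c$ and input colors $c_1,\dots,c_n$.

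\begin{definition}
A \emph{minimal model} of an ordinary or colored dg operad $\mathcal{P}$ is a quism of dg operads $(\F(E),d)\to\mathcal{P}$ such that $d(E)$ is decomposable, that is, lies in the span of the trees with at least two vertices.
\end{definition}

An ordinary dg operad $\A$ with $H_*(\A(1))\cong\mathbf{k}$ has a minimal model
\[
\rho:\M=(\F(X),d)\longrightarrow\A\qquad\text{with } X(1)=0;
\]
see \cite{models} and \cite[Section~1]{hda}. This model is the given datum in Theorem~\ref{main}. Every vertex of a tree in $\F(X)$ has at least two inputs, so decomposability implies
\begin{equation}\label{lower}
d\,X(n)\subset\F(X({<}n)).
\end{equation}

Subscripts $\B$ and $\W$ denote copies of an operad, a collection or an element placed in one color. Let $f:\B\to\W$ be a unary generator of degree $0$ with zero differential. Homomorphisms of $\A$-algebras are the algebras over
\[
\A_{\B\to\W}:=\frac{\A_\B*\A_\W*\F(f)}{(fa_\B-a_\W f^{\ot n};\ a\in\A(n),\ n\geq1)},
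\]
where $*$ is the free product. No generator has output $\B$ and an input $\W$, so the components with output $\B$ and some input $\W$ vanish. The same will be true of all colored operads below, and \emph{we disregard these components}.

The rule $a_\B\mapsto a$, $a_\W\mapsto a$, $f\mapsto1$ respects the relations and the differentials. It defines a map $\varepsilon:\A_{\B\to\W}\to\A$ that forgets the colors. The next observation is \cite[Proposition~5]{hda}; we include its proof.

\begin{lemma}\label{eps}
The map $\varepsilon$ sends each component of $\A_{\B\to\W}$ of arity $n$ isomorphically onto $\A(n)$.
\end{lemma}

\begin{proof}
For the output $\B$, the map $a\mapsto a_\B$ is onto the component. For the output $\W$, the relations move every $f$ to the leaves. Hence the map $a\mapsto a_\W(\xi_1\ot\cdots\ot\xi_n)$ is onto, where $\xi_i=f$ if $c_i=\B$ and $\xi_i=1_\W$ if $c_i=\W$. In both cases $\varepsilon$ is a left inverse of this surjection.
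\end{proof}

\section{The model for a homomorphism}\label{s2}

Let $\overline X$ be the suspension of $X$. To $x\in X(n)$ corresponds $\bar x\in\overline X(n)$ of degree $|x|+1$, with output $\W$ and all inputs $\B$. Put
\[
\G:=\F(X_\B;f,\overline X;X_\W),
\]
and let $\I^{<n}\subset\G$ be the ideal generated by $\overline X({<}n)$. We call a differential $D$ on $\G$ \emph{admissible} if, for all $n\geq 2$ and $x\in X(n)$,
\begin{equation}\label{form}
\begin{gathered}
Dx_\B=(dx)_\B,\qquad Dx_\W=(dx)_\W,\qquad Df=0,\\
D\bar x=fx_\B-x_\W f^{\ot n}+\omega_x\quad\text{with }\omega_x\in\I^{<n}.
\end{gathered}
\end{equation}
The \emph{tail} $\omega_x$ then depends linearly and $\Sigma_n$-equivariantly on $x$.

\begin{theorem}[Markl]\label{main}
Let $\A$ be a dg operad with $H_*(\A(1))\cong\mathbf{k}$ and with minimal model $\rho:(\F(X),d)\to\A$. Then $\G$ has an admissible differential. For every admissible differential $D$, the map $\alpha:(\G,D)\to\A_{\B\to\W}$ defined by
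\[
\alpha(x_\B)=\rho(x)_\B,\quad\alpha(x_\W)=\rho(x)_\W,\quad\alpha(f)=f,\quad\alpha(\bar x)=0
\]
is a minimal model of $\A_{\B\to\W}$.
\end{theorem}

The proof fills the rest of the section. Up to and including Proposition~\ref{key}, the operad $\A$ plays no part: $\M=(\F(X),d)$ may be any dg operad with $X(1)=0$ and $d(X)$ decomposable.

\medskip\noindent\textsf{Branches.}
The part of $\G$ with output $\B$ is $\M_\B$. Let $N$ be the part with output $\W$. A tree in $N$ consists of a possibly trivial tree in $\M_\W$, containing the root, with a \emph{branch} attached to each of its inputs. A branch is one of
\[
1_\W,\qquad f,\qquad fx_\B(m_1\ot\cdots\ot m_k),\qquad\bar x(m_1\ot\cdots\ot m_k),
\]
where $x\in X(k)$ and $m_i\in\M_\B$. In other words,
\[
N=\M_\W\circ\bigl(\mathbf{k}1_\W\oplus\mathbf{k}f\oplus(fX_\B\circ\M_\B)\oplus(\overline X\circ\M_\B)\bigr).
\]
Branches of the last two kinds are called \emph{active}. Define equivariant maps $\sigma$ and $\delta$, of degrees $+1$ and $-1$, by
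\[
fx_\B(m_1\ot\cdots\ot m_k)\ \underset{\delta}{\overset{\sigma}{\rightleftarrows}}\ \bar x(m_1\ot\cdots\ot m_k),
\]
each map being zero on the other three kinds of branches. Extend them to $N$ by the Leibniz rule: for $m\in\M(r)$ and branches $b_1,\dots,b_r$,
\[
\sigma\bigl(m_\W(b_1\ot\cdots\ot b_r)\bigr):=\sum_{i=1}^r(-1)^{|m|+|b_1|+\cdots+|b_{i-1}|}\,m_\W(b_1\ot\cdots\ot\sigma b_i\ot\cdots\ot b_r),
\]
and likewise for $\delta$. Thus $\delta$ is the restriction to $N$ of the derivation of $\G$ that sends $\bar x$ to $fx_\B$ and kills the other generators. Since $\sigma$ and $\delta$ are odd, the terms acting on two different branches cancel in $\sigma^2$ and in $\delta\sigma+\sigma\delta$. Therefore
\begin{equation}\label{euler}
\sigma^2=0,\qquad\delta\sigma+\sigma\delta=\nu,
\end{equation}
where $\nu$ multiplies a tree by the number of its active branches.

\medskip\noindent\textsf{Forgetting the colors.}
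Let $\gamma:\G\to\M$ be the map that respects compositions and is given on generators by
\[
\gamma(x_\B)=\gamma(x_\W)=x,\qquad\gamma(f)=1,\qquad\gamma(\bar x)=0.
\]
For admissible $D$ we have $\gamma D=d\gamma$. It suffices to check this on generators, and the only case that is not immediate is $\gamma D\bar x=x-x+0=0$.

Let $K\subset N$ be the sum of the kernels of $\gamma$ on the individual components of $N$. Let $V\subset N$ be the span of the trees with no active branch. A component of $V$ consists of the elements $m_\W(\xi_1\ot\cdots\ot\xi_n)$, with $m\in\M(n)$ and $\xi_i$ as in Lemma~\ref{eps}, so $\gamma$ maps it isomorphically onto $\M(n)$. Hence
\begin{equation}\label{split}
N=V\oplus K.
\end{equation}

\begin{proposition}\label{key}
Let $D$ be admissible. Then $T:=D\sigma+\sigma D$ restricts to an automorphism of $K$, and the equivariant map $h:=\sigma T^{-1}:K\to K$ satisfies
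\[
Dh+hD=\mathrm{id}_K .
\]
The values of $h$ lie in the ideal generated by $\overline X$.
\end{proposition}

\begin{proof}
Give the generators the following weights, and let the weight of a tree be the sum of the weights of its vertices:
\[
w(f)=0,\qquad w(x_\B)=w(\bar x)=1,\qquad w(x_\W)=2.
\]
A tree with $n$ leaves has weight at most $2(n-1)$. The maps $\sigma$, $\delta$ and $\nu$ preserve the weight.

The derivation $D':=D-\delta$ strictly raises the weight. On $x_\B$ and $x_\W$ this holds because $dx$ is decomposable. For $x\in X(n)$ we have $D'\bar x=-x_\W f^{\ot n}+\omega_x$. The first term has weight $2$. A tree in $\omega_x$ has $n$ leaves and a vertex in $\overline X({<}n)$, so it has a second vertex of arity at least $2$, and its weight is at least $2$.

It now follows from \eqref{euler} that
\[
T=\nu+E,\qquad\text{where $E:=D'\sigma+\sigma D'$ strictly raises the weight.}
\]
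Since $DV\subset V$ and $\sigma V=0$, the maps $T$, $\nu$ and $E$ vanish on $V$, and so act on $N/V$. There $\nu$ is invertible, because its eigenvalues are positive integers, and $\nu^{-1}E$ is nilpotent in each arity. Thus $T=\nu(1+\nu^{-1}E)$ is invertible on $N/V$.

The image of $\sigma$ lies in the ideal generated by $\overline X$, hence in $K$. Also $DK\subset K$, because $\gamma D=d\gamma$. So $T$ preserves $K$, and it is invertible on $K\cong N/V$ by \eqref{split}. Finally, $D^2=0$ gives $DT=TD$, whence
\[
Dh+hD=(D\sigma+\sigma D)T^{-1}=\mathrm{id}_K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence of $D$.} Let $\G_n\subset\G$ be generated by $f$ and the other generators of arity less than $n$. By \eqref{lower}, $\F(X({<}n))$ is a dg suboperad of $\M$, and $\G_n$ is the operad $\G$ associated with it. We construct admissible differentials on the $\G_n$ by induction, starting from $D=0$ on $\G_2=\F(f)$.

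Suppose that $D$ is given on $\G_n$, and apply Proposition~\ref{key} to $\G_n$. For $x\in X(n)$, the element
\[
z_x:=f(dx)_\B-(dx)_\W f^{\ot n}
\]
belongs to $\G_n$ by \eqref{lower}. It is a cycle because $d^2=0$, and it lies in $K$ because $\gamma z_x=dx-dx=0$. Put
\[
\omega_x:=-h(z_x).
\]
This element has degree $|x|$, lies in $\I^{<n}$, depends linearly and equivariantly on $x$, and satisfies $D\omega_x=-z_x$. So \eqref{form} extends $D$ to a derivation of $\G_{n+1}$, with
\[
D^2x_\B=0,\qquad D^2x_\W=0,\qquad D^2\bar x=z_x+D\omega_x=0.
\]
As $D^2$ is a derivation, it vanishes on $\G_{n+1}$. This completes the induction.

\smallskip
\emph{The map $\alpha$ is a minimal model.} Let $D$ be any admissible differential. On each component, $\gamma$ is a quism onto $\M(n)$. Indeed, for the output $\B$ it is an isomorphism, and for the output $\W$ it is a surjection whose kernel is contractible by Proposition~\ref{key}. Comparing values on generators gives
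\[
\varepsilon\alpha=\rho\gamma .
\]
By Lemma~\ref{eps}, $\alpha=\varepsilon^{-1}\rho\gamma$ on each component, so $\alpha$ is a chain map and a quism. All terms on the right-hand sides of \eqref{form} are decomposable, so the model is minimal.
\end{proof}

\section{Some consequences}\label{s3}

The construction above involves no choices, and its result has a simple characterization. Let $\kappa:N\to N$ be zero on $V$ and equal to $\frac1p\sigma$ on trees with $p\geq1$ active branches. As before, $D'=D-\delta$.

\begin{corollary}\label{formula}
Exactly one admissible differential satisfies $\sigma\omega_x=0$ for all $x\in X$. Its tails are the finite sums
\begin{equation}\label{tail}
\omega_x=-\sum_{j\geq0}(-\kappa D')^j\,\sigma\bigl(f(dx)_\B\bigr).
\end{equation}
For $x\in X(n)$, the right-hand side involves $D$ only on generators of arity less than $n$.
\end{corollary}

\begin{proof}
The tails $-\sigma T^{-1}z_x$ constructed above are killed by $\sigma$, since $\sigma^2=0$.

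Conversely, let $D$ be admissible with $\sigma\omega_x=0$ for all $x$. The equation $D^2\bar x=0$ reads $z_x+\delta\omega_x+D'\omega_x=0$. Every tree in $\omega_x$ has an active branch, so \eqref{euler} gives $\kappa\delta\omega_x=\omega_x$. Moreover $\kappa z_x=\sigma(f(dx)_\B)$. Applying $\kappa$ to the equation, we get
\[
\omega_x=-\sigma\bigl(f(dx)_\B\bigr)-\kappa D'\omega_x .
\]
Since $\kappa D'$ raises the weight, iteration terminates and yields \eqref{tail}. All terms of \eqref{tail} lie in $\G_n$, so uniqueness follows by induction on $n$.
\end{proof}

\begin{example}
In the minimal model of the associative operad, write $\mu$ for the binary generator, so that $d\mu_3=\mu(\mu\ot1)-\mu(1\ot\mu)$. For $x=\mu_3$, the summands of \eqref{tail} with $j=0$ and $j=1$ are
\[
t_0=\bar\mu(\mu_\B\ot1)-\bar\mu(1\ot\mu_\B),\qquad t_1=\mu_\W(\bar\mu\ot f)-\mu_\W(f\ot\bar\mu).
\]
The sum stops here because $D't_1\in V$. Thus
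\[
D\bar\mu_3=f(\mu_3)_\B-(\mu_3)_\W f^{\ot3}-t_0-t_1,
\]
which is the arity $3$ axiom for an $A(\infty)$-homomorphism.

The usual axioms \cite[Example~4]{hda} define an admissible differential in which no tail has a branch of the form $fx_\B(\cdots)$. These tails are killed by $\sigma$, so by Corollary~\ref{formula} formula \eqref{tail} reproduces them in every arity.
\end{example}

\begin{remark}
Characteristic zero was used in Section~\ref{s2} only to invert $\nu$. For non-$\Sigma$ operads the branches of a tree are linearly ordered, and we may let $\sigma$ act on the leftmost active branch alone. Then \eqref{euler} holds with $\nu$ equal to $0$ on $V$ and to $1$ on all other trees, and the rest of the proof is unchanged. So Theorem~\ref{main} holds for non-$\Sigma$ operads over any commutative ring, whenever a minimal model $\rho$ with $X(1)=0$ is given.
\end{remark}

\section{Final remarks}\label{s4}

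\noindent\textsf{Earlier proofs.}
The only earlier proof of Theorem~\ref{main} for arbitrary $\A$ that we know is the one in \cite{hda}. There, two nested spectral sequences and an induction on the arity show that the comparison map is a quism. A second induction constructs $D$. Inside it, a descending induction moves the tail into $\I^{<n}$. From that proof we keep the comparison with $\M$, the choice of $fx_\B$ as the leading term of $D\bar x$, and the induction that constructs $D$. The weight $w$ isolates the leading term in one step. The descent is not needed, because $h$ takes its values in the required ideal.

For Koszul operads the differential can be written down from the Koszul dual cooperad. This case is treated by Merkulov and Vallette \cite{mv} and by Dotsenko and Poncin \cite[Section~2.3]{dp}, using a spectral sequence and the Koszulness of an auxiliary colored operad. Hermans \cite{hermans} treats non-$\Sigma$ Koszul operads by a Koszul duality for box operads. Doubek \cite{doubek} extends Markl's method to general diagrams, for Koszul operads generated in a single arity and degree.

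\medskip\noindent\textsf{Sources of the method.}
The closest construction to ours is Muro's cylinder for cellular non-$\Sigma$ operads \cite{muro}. He also defines a differential recursively from a homotopy built at the previous stage, which he obtains from the perturbation lemma \cite{brown}. For cobar constructions, cylinders with closed formulas are due to Fresse \cite{fresse}.

Identity \eqref{euler} is the algebraic Poincar\'e lemma. Proving acyclicity by inverting the commutator of the differential with an approximate homotopy is a standard device; for a use with operads see \cite[Section~5]{lgrl}. The normalization $\sigma\omega_x=0$ and the iteration in Corollary~\ref{formula} follow the pattern of Fedosov's construction of a flat connection \cite{fedosov}. What we add is the observation that the branchwise operator $\sigma$ and the weight $w$ let these tools prove both halves of Theorem~\ref{main} at once.

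\medskip\noindent\textsf{Other diagrams.}
We have not treated the models for homotopies and for homotopy equivalences \cite[Theorems~18 and~24]{hda}, nor \cite[Conjecture~31]{hda}. Our argument uses that $\gamma$ is injective on the components of $V$. This fails once $f$ is replaced by a resolution with several arrows from $\B$ to $\W$.

\end{document}
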